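\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\thepart{\Roman{part}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Todd}{Todd}
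\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Pos}{Pos}

\title[Variation of moduli spaces via a single Quot scheme]{Variation of Gieseker Moduli Spaces\\ via a Single Quot Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greb, Ross and Toma that multi-Gieseker-semistable sheaves, if bounded, have projective moduli spaces, and that these are related by Thaddeus-flips. The spaces appear directly as GIT quotients of one closed subscheme of a Quot scheme. No quivers, explicit estimates for sections or semistable reduction are needed, and the stability parameters may have irrational or vanishing entries. We also reprove the applications to real ample classes on threefolds, including the boundedness that they require.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

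The moduli space of Gieseker-semistable sheaves depends on a polarisation. On a surface, Matsuki and Wentworth \cite{MW} described this dependence through Geometric Invariant Theory, by crossing rational walls in the ample cone. Schmitt \cite{Schmitt} showed that on a threefold a wall can miss every rational class. Greb, Ross and Toma \cite{GRT} overcame this obstacle by using several polarisations simultaneously. The purpose of this paper is to give a simpler proof of their existence and variation theorems.

\subsection*{Multi-Gieseker stability}
Let $X$ be a projective scheme over an algebraically closed field $k$ of characteristic zero, with ample line bundles $L_1,\dots,L_s$, and fix a topological type $\tau$. A \emph{stability parameter} is a non-zero vector $\sigma\in\R_{\ge0}^s$. One defines $\sigma$-(semi)stability of pure sheaves as Gieseker-(semi)stability, with the Hilbert polynomial replaced by $\sum_j\sigma_j\chi(E\otimes L_j^m)$. The parameter is \emph{bounded} if the $\sigma$-semistable sheaves of type $\tau$ form a bounded set.

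\begin{theorem*}[Projective moduli spaces, Theorem~\ref{thm:moduli}]
If $\sigma$ is bounded, the $\sigma$-semistable sheaves of type $\tau$ have a projective moduli space $\cM_\sigma$. Its closed points are the $S$-equivalence classes, and the stable sheaves form an open subscheme.
\end{theorem*}

\subsection*{Variation of moduli spaces}
A \emph{Thaddeus-flip} is a diagram $Z^{ss}_+\hq G\to Z^{ss}_0\hq G\leftarrow Z^{ss}_-\hq G$ induced by inclusions $Z^{ss}_+\subset Z^{ss}_0\supset Z^{ss}_-$ between the semistable loci of three linearisations of a reductive group action.

\begin{theorem*}[Master space, Theorem~\ref{thm:moduli} and Corollary~\ref{cor:flips}]
Given a finite set $\Sigma$ of bounded parameters, there are a closed subscheme $Z$ of a Quot scheme of $X$, a reductive group $G$ acting on $Z$, and ample linearisations $\Lambda_\sigma$ such that $\cM_\sigma=Z^{ss}(\Lambda_\sigma)\hq G$ for all $\sigma\in\Sigma$. Any two of these spaces are joined by finitely many Thaddeus-flips.
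\end{theorem*}

\begin{theorem*}[Threefolds, Theorem~\ref{thm:threefolds}]
On a smooth projective threefold, the torsion-free sheaves of type $\tau$ that are Gieseker-semistable for a real ample class $\omega$ have a projective moduli space $\cM_\omega$. Any two of the spaces $\cM_\omega$ are joined by finitely many Thaddeus-flips.
\end{theorem*}

These results correspond to Theorems 9.4, 9.6, 10.1, 11.6 and 12.1 and Corollary 10.2 of \cite{GRT}.

\subsection*{Method of construction}
Following Simpson \cite{Simpson}, we let $\prod_jGL(V_j)$ act on the quotients of $\bigoplus_jV_j\otimes L_j^{-n}$, where $n\gg0$. The task is to identify the GIT-semistable points, and it rests on two observations.

The first is that, within a bounded set of sheaves, semistability can be read off from sections in a single degree $n$. This is usually deduced from the Le Potier--Simpson estimate. It follows in a few lines from Maclagan's theorem that antichains of monomial ideals are finite.

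The second deals with the difficulty specific to several polarisations, cf.\ \cite[Rem.~8.2]{GRT}: the sheaf of a GIT-semistable point is not known beforehand to lie in a bounded set independent of $n$. We write it as a limit of a one-parameter family, and take a second limit $E$ of that family in a Quot scheme chosen \emph{before} $n$. The two limits carry opposite filtrations with the same factors. GIT-semistability of the first forces every step of the filtration of $E$ to have many sections, hence degree bounded below, and this gives the missing bound. Projectivity is then automatic, because $Z$ is projective.

\subsection*{Comparison with other works}
The proof in \cite[Sects.~5, 7--10]{GRT} extends the method of \'Alvarez-C\'onsul and King \cite{ACK}. It embeds regular sheaves into the representations of a quiver, identifies the image in families, proves a Le Potier--Simpson theorem for several polarisations, compares semistability and Jordan--H\"older filtrations in the two categories, and obtains properness from a version of Langton's theorem. Irrational parameters are reached, for torsion-free sheaves, through a chamber decomposition. The master space for parameters with vanishing entries is the subject of the sequel \cite{GRTmaster}, which builds on the same construction. Sections \ref{sec:finite}--\ref{sec:moduli} below replace all of these steps. A different approach, due to M\'egy, Pavel and Toma \cite{MPT}, treats more general stability conditions on smooth varieties. It uses Langton's theorem and the existence criterion of \cite{AHLH}, and yields proper algebraic spaces rather than GIT quotients.

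Several of our steps are adapted from earlier work. The weight computation in Section \ref{sec:master} and the passage to a pure limit follow \cite{Simpson} and \cite[Sect.~4.4]{HL}. Opposite filtrations are familiar from the study of $S$-completeness, see \cite{AHLH,WZ}. The connection between Maclagan's theorem and Hilbert functions is discussed in \cite{Maclagan,AP}. Lemma \ref{lem:convex} is a shortened form of \cite[Prop.~11.4]{GRT}. Proposition \ref{prop:realbounded} is a case of \cite[Prop.~6.3]{GT} and \cite[Thm.~6.8]{GRT}; like the latter, our proof uses the Bogomolov inequality and the Hodge Index Theorem, but it needs no induction on the rank. To our knowledge, the two observations above have not been used in this way before. The further criteria for boundedness of $\sigma$ in \cite[Sect.~6]{GRT} are not needed for the theorems above, and we do not reprove them.

\part{Multi-Gieseker Stability}

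\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Sheaves are coherent, and moduli functors are defined on schemes of finite type over $k$. Polynomials are ordered by their values at $m\gg0$. The \emph{type} of a sheaf is its homological Todd class, with rational coefficients and modulo algebraic equivalence. It is additive, is locally constant in flat families, and determines all Hilbert polynomials \cite[Sect.~18.3]{Fulton}. We fix the type $\tau$ of a sheaf of dimension $d$.

Passing to a common power of the $L_j$ does not affect stability, so we take them very ample. We call a sheaf \emph{$n$-regular} if it is so with respect to every $L_j$. For $\dim F\le d$ write
\[
P^j_F(m):=\chi(F\otimes L_j^m)=r^j_F\,\frac{m^d}{d!}+\alpha^j_F\,\frac{m^{d-1}}{(d-1)!}+\cdots,
\]
with $\alpha^j_F=0$ if $d=0$. The integer $r^j_F\ge0$ vanishes exactly when $\dim F<d$, and in that case $\alpha^j_F\ge0$. Given $\sigma$, put
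\[
P_F=\sum\nolimits_j\sigma_jP^j_F,\qquad r_F=\sum\nolimits_j\sigma_jr^j_F,\qquad h_F(n)=\sum\nolimits_j\sigma_jh^0(F\otimes L_j^n).
\]
A subscript $\tau$ denotes the value on sheaves of type $\tau$. Finally, set
\[
p=P_\tau/r_\tau\qquad\text{and}\qquad\theta(F)=\theta_\sigma(F)=P_F-r_F\,p.
\]
The function $\theta$ is additive, and is positive on non-zero sheaves of dimension less than $d$. Hence a sheaf $E$ of type $\tau$ is semistable (in particular, pure) if and only if $\theta(F)\le0$ for all $F\subset E$. It is stable if and only if $\theta(F)<0$ for $0\ne F\ne E$. If $E$ is semistable and $\theta(F)=0$, additivity shows that $F\oplus E/F$ is semistable. We write $\gr E$ for the sum of the factors of a maximal chain of such subsheaves, that is, of a Jordan--H\"older filtration. Sheaves with isomorphic $\gr$ are \emph{$S$-equivalent}.

\subsection{Standard results}
Besides the basic theory of regularity, Quot schemes and GIT, for which we refer to \cite{HL,GIT}, the construction uses three facts. The first two are classical statements about a single polarisation $L_j$.
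\begin{enumerate}
\item[(F1)] (Grothendieck, \cite[Lem.~1.7.9]{HL}.) Given a bounded set of $d$-dimensional sheaves and a constant $C$, their pure $d$-dimensional quotients $Q$ with $\alpha^j_Q\le Cr^j_Q$ form a bounded set.
\item[(F2)] (Maruyama, Simpson, \cite[Thm.~3.3.7]{HL}.) Given $C$, the pure sheaves of type $\tau$ all of whose subsheaves $F$ satisfy $\alpha^j_F\le Cr^j_F$ form a bounded set.
\item[(F3)] (Maclagan, \cite[Thm.~1.1]{Maclagan}.) Among infinitely many monomial ideals of a polynomial ring in finitely many variables, one contains another.
\end{enumerate}
By Ramsey's theorem and the ascending chain condition, (F3) implies that every sequence of monomial ideals has a weakly decreasing subsequence.

\subsection{Lattices}
Let $R\supset k$ be a discrete valuation ring with uniformiser $t$, residue field $k$ and fraction field $K$. A \emph{lattice} in a finite-dimensional $K$-vector space is a finitely generated $R$-submodule that spans it. Likewise, a lattice in a sheaf on $X_K$ is a coherent $\mathcal O_{X_R}$-submodule that spans it over $K$. Lattices are flat over $R$.

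\begin{lemma}[Opposite filtrations]\label{lem:opposite}
Let $M,M'$ be lattices in the same vector space or sheaf. For $a\in\Z$ put
\[
F_a=\operatorname{im}(M\cap t^{-a}M'\to M/tM),\qquad F'_a=\operatorname{im}(M'\cap t^aM\to M'/tM').
\]
These are finite filtrations, the first increasing and the second decreasing, and $F_a/F_{a-1}\cong F'_a/F'_{a+1}$.
\end{lemma}

\begin{proof}
They are finite because $t^aM'\subset M\subset t^{-a}M'$ for $a\gg0$. Both factors are isomorphic to
\[
(t^aM\cap M')\big/\bigl((t^{a+1}M\cap M')+(t^aM\cap tM')\bigr),
\]
the first by multiplication by $t^a$.
\end{proof}

\section{Sections of subsheaves and boundedness}\label{sec:finite}

In this section $\sigma$ is any stability parameter, and $\cB$ is a bounded set of sheaves of type $\tau$, not necessarily pure. Choose $n_0$ such that they are all $n_0$-regular.

\begin{lemma}\label{lem:subsequence}
Every sequence of subsheaves $F_i\subset E_i\in\cB$ has a subsequence along which $h^0(F_i\otimes L_j^n)$ is non-increasing in $i$, simultaneously for all $j$ and all $n\ge n_0$.
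\end{lemma}

\begin{proof}
It suffices to treat one $j$ at a time. Let $S=\operatorname{Sym}H^0(L_j)$. By regularity, the graded $S$-module
\[
\bigoplus\nolimits_{n\ge n_0}H^0(E_i\otimes L_j^n)/H^0(F_i\otimes L_j^n)
\]
is a quotient of $S(-n_0)^{\oplus N}$, where $N=P^j_\tau(n_0)$. Replacing the module of relations by its initial module preserves the Hilbert function \cite[Thm.~15.26]{Eisenbud}. So for $n\ge n_0$, the function $P^j_\tau(n)-h^0(F_i\otimes L_j^n)$ is the Hilbert function of $\bigoplus_{l=1}^N(S/I_{i,l})(-n_0)$ for some monomial ideals $I_{i,l}$. By (F3), we can pass to a subsequence along which each $I_{i,l}$ weakly decreases in $i$.
\end{proof}

\begin{proposition}[Detecting semistability by sections]\label{prop:sections}\leavevmode
\begin{enumerate}
\item The numbers $\alpha^j_F$ for $F\subset E\in\cB$ are bounded above. If $\sigma_j>0$, those with $\theta(F)\ge0$ are also bounded below.
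\end{enumerate}
Moreover, for all sufficiently large $n$, the following hold for every $E\in\cB$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $F\subset E$ and $h_F(n)\ge r_F\,p(n)$, then $\theta(F)\ge0$.
\item If $E$ is pure and $h_F(n)\le r_F\,p(n)$ for all $F\subset E$, then $E$ is semistable.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $0\le r^j_F\le r^j_\tau$, we may also require the $r^j_{F_i}$ to be constant along the subsequence in Lemma \ref{lem:subsequence}.

(1) Along such a subsequence $\alpha^j_{F_i}$ is non-increasing, so no sequence has $\alpha^j_{F_i}\to\infty$. If $\theta(F)\ge0$, the coefficient of $m^{d-1}$ gives a uniform lower bound for $\sum_j\sigma_j\alpha^j_F$. As every term is bounded above, every term is bounded below.

(2) Otherwise there are $F_i\subset E_i\in\cB$ and $n_i\to\infty$ with $\theta(F_i)<0$ and $h_{F_i}(n_i)\ge r_{F_i}p(n_i)$. After passing to a subsequence and renumbering, we have for large $i$
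\[
P_{F_1}(n_i)=h_{F_1}(n_i)\ge h_{F_i}(n_i)\ge r_{F_1}\,p(n_i).
\]
This contradicts $\theta(F_1)<0$.

(3) Consider the pure $d$-dimensional quotients $Q$ of members of $\cB$ with $\theta(Q)<0$. They satisfy $\sum_j\sigma_j(\alpha^j_Q-Cr^j_Q)\le0$, where $C=\sum_j\sigma_j\alpha^j_\tau/r_\tau$. So each has $\alpha^j_Q\le Cr^j_Q$ for some $j$, and they form a bounded set by (F1). For large $n$ they therefore all satisfy $h_Q(n)=P_Q(n)<r_Q\,p(n)$. If $E\in\cB$ is pure and not semistable, saturating a subsheaf with $\theta>0$ gives such a quotient $Q=E/F$. Then $h_F(n)\ge h_E(n)-h_Q(n)>r_F\,p(n)$.
\end{proof}

Consider now the filtrations $0=F_0\subset\dots\subset F_l=E$ with $E\in\cB$ and $\theta_\sigma(F_a)\ge0$ for all $a$. Let $\cB^\sigma$ be the set of pure sheaves that are successive extensions of the factors of such a filtration, taken in any order. These sheaves have type $\tau$.

\begin{lemma}[Reordering factors]\label{lem:reorder}
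The set $\cB^\sigma$ is bounded.
\end{lemma}

\begin{proof}
Fix $j$ with $\sigma_j>0$, and let $C>0$ and $-C$ be bounds as in Proposition \ref{prop:sections}(1). Let $F\subset E'\in\cB^\sigma$. Then $E'/F$ is a successive extension of sheaves $F_a/N_a$ with $F_{a-1}\subset N_a\subset F_a$. At most $r^j_\tau$ of them have dimension $d$, and these have $\alpha^j=\alpha^j_{F_a}-\alpha^j_{N_a}\ge-2C$. The others have $\alpha^j\ge0$. Hence $\alpha^j_F\le\alpha^j_\tau+2Cr^j_\tau$. Since $r^j_F\ge1$ for $F\neq0$, (F2) applies.
\end{proof}

\part{Construction of Moduli Spaces}

\section{The master space}\label{sec:master}

Let $\Sigma$ be a finite set of bounded parameters. Choose $q$ such that every sheaf of type $\tau$ that is semistable for some $\sigma\in\Sigma$ is $q$-regular, and such that $P^j_\tau(m)>0$ for all $j$ and all $m\ge q$. Let $\cA$ be the set of quotients of $(L_1^{-q})^{\oplus P^1_\tau(q)}$ of type $\tau$. It is bounded and contains all $q$-regular sheaves of type $\tau$.

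Using Lemma \ref{lem:reorder}, fix $n\ge q$ so large that, for every $\sigma\in\Sigma$, the members of $\cA\cup\cA^\sigma$ are $n$-regular and satisfy (2) and (3) of Proposition \ref{prop:sections}.

Let $V_j$ be a vector space of dimension $P^j_\tau(n)$. The group $G=\bigl(\prod_jGL(V_j)\bigr)/k^*$ acts on the projective scheme of quotients
\[
z\colon\ \bigoplus\nolimits_jV_j\otimes L_j^{-n}\twoheadrightarrow E_z
\]
of type $\tau$. Let $Z^\circ$ be the locus where $E_z$ is pure and $q$-regular and all the maps $V_j\to H^0(E_z\otimes L_j^n)$ are bijective. It is open (for purity, see \cite[Prop.~2.3.1]{HL}). The \emph{master space} $Z$ is the scheme-theoretic closure of $Z^\circ$.

Fix $\sigma\in\Sigma$. For a collection $V'=(V'_j\subset V_j)_j$ of subspaces put $|V'|=\sum_j\sigma_j\dim V'_j$, so that $|V|=r_\tau p(n)$. Given $z\in Z$, let $F\subset E_z$ be the subsheaf generated by $V'$, and define
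\[
w(V')=\Bigl(\,|V|\,P_F-|V'|\,P_\tau\,,\ \ \sum\nolimits_j\bigl(P^j_F(n)-\dim V'_j\bigr)\Bigr)\ \in\ \R[m]\times\Z.
\]
We order these pairs lexicographically. The second entry serves only to allow vanishing $\sigma_j$.

\begin{lemma}[The linearisation]\label{lem:HM}
There is an ample $G$-linearised line bundle $\Lambda_\sigma$ on $Z$ for which $z$ is semistable (resp.\ stable) if and only if $w(V')\ge0$ (resp.\ $w(V')>0$) whenever $0\ne V'\ne V$.
\end{lemma}

\begin{proof}
Let $\lambda_{l,m}$ be the linearised line bundle with fibres $\det R\Gamma(E_z\otimes L_l^m)$. It is ample for $m\gg0$ \cite[Prop.~2.2.5]{HL}. The pairs $(z,V')$ form a scheme of finite type, so only finitely many tuples $(\dim V'_j,P^j_F)_j$ occur. Fix $m$ so large that all $\lambda_{l,m}$ are ample and the first entry of $w(V')$ always has the sign of its value at $m$. This value is
\[
\sum\nolimits_{j,l}c_{jl}\bigl(\dim V_j\cdot P^l_F(m)-\dim V'_j\cdot P^l_\tau(m)\bigr),\qquad c_{jl}=\sigma_j\sigma_l.
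\]
These are finitely many integral linear forms in $(c_{jl})$. Prescribing their signs and those of the $c_{jl}$ defines an open cone in a rational subspace. So we may replace the $c_{jl}$ by non-negative integers, not all zero, without changing any sign. Put
\[
\Lambda_\sigma=\bigotimes\nolimits_{j,l}\Bigl(\lambda_{l,m}^{\dim V_j}\otimes(\det V_j)^{-P^l_\tau(m)}\Bigr)^{b\,c_{jl}}\otimes\bigotimes\nolimits_j\bigl(\lambda_{j,n}\otimes(\det V_j)^{-1}\bigr),
\]
on which the scalars act trivially. For $b\gg0$ this bundle is ample, and the integer
\[
w_\sigma(V')=b\sum\nolimits_{j,l}c_{jl}\bigl(\dim V_j\cdot P^l_F(m)-\dim V'_j\cdot P^l_\tau(m)\bigr)+\sum\nolimits_j\bigl(P^j_F(n)-\dim V'_j\bigr)
\]
always has the sign of $w(V')$.

A one-parameter subgroup is given by gradings $V_j=\bigoplus_aV_{j,a}$. Let $V_{\le a}$ be the associated filtration, and let $F_a\subset E_z$ be generated by $V_{\le a}$. By the Rees construction, the limit of $z$ is the quotient $\bigoplus_aF_a/F_{a-1}$, with $V_{j,a}$ mapping to the summand of weight $a$ (see \cite[Lems.~4.4.3, 4.4.4]{HL}, whose sign conventions we follow). There the weight of $\lambda_{l,m}$ is $\sum_aaP^l_{F_a/F_{a-1}}(m)$, similarly for $\lambda_{j,n}$, and the weight of $\det V_j$ is $\sum_aa\dim V_{j,a}$. Summation by parts shows that the Mumford weight, which is minus the weight of $\Lambda_\sigma$, equals $\sum_aw_\sigma(V_{\le a})$. Since every $V'$ occurs in a two-step filtration, the claim is the Hilbert--Mumford criterion \cite[Thm.~2.1]{GIT}.
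\end{proof}

\section{Comparison of semistability}\label{sec:comparison}

\begin{theorem}[Comparison of semistability]\label{thm:comparison}
Let $\sigma\in\Sigma$. A closed point $z\in Z$ is (semi)stable for $\Lambda_\sigma$ if and only if $z\in Z^\circ$ and $E_z$ is $\sigma$-(semi)stable.
\end{theorem}

\begin{proof}
The coefficient of $m^d/d!$ in the first entry of $w(V')$ is
\begin{equation}\label{eq:leading}
r_\tau\bigl(r_F\,p(n)-|V'|\bigr).
\end{equation}

\smallskip\noindent\textbf{From sheaves to points.}
Let $z\in Z^\circ$ with $E_z$ semistable, and let $V'$ generate $F$. Then $V'_j\subset H^0(F\otimes L_j^n)$. If $h_F(n)<r_F\,p(n)$, then \eqref{eq:leading} is positive. Otherwise Proposition \ref{prop:sections}(2) gives $\theta(F)\ge0$, so $\theta(F)=0$. In that case $F\oplus E_z/F$ is semistable of type $\tau$, so $F$ is $q$-regular, and
\[
w(V')=\Bigl(\bigl(h_F(n)-|V'|\bigr)P_\tau\,,\ \sum\nolimits_j\bigl(h^0(F\otimes L_j^n)-\dim V'_j\bigr)\Bigr)\ge0.
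\]
Thus $z$ is semistable. Moreover, $F\mapsto(H^0(F\otimes L_j^n))_j$ is a bijection from the subsheaves with $\theta(F)=0$ to the collections with $w(V')=0$. Hence $z$ is stable exactly when $E_z$ is.

\smallskip\noindent\textbf{From points to sheaves.}
Let $z\in Z$ be semistable. Choose a discrete valuation ring $R$ as in Section \ref{sec:prelim} and a morphism $\operatorname{Spec}R\to Z$ that sends the closed point to $z$ and the generic point into $Z^\circ$. This gives a pure $q$-regular sheaf $E_K$ on $X_K$ with $H^0(E_K\otimes L_j^n)=V_j\otimes K$, and a lattice $\sE_z\subset E_K$ with special fibre $E_z$.

\smallskip\noindent\emph{Step 1: a pure limit.}
Among the lattices $\sF\supset\sE_z$ with $\dim(\sF/\sE_z)<d$ there is a maximal one. To see this, embed $X_R$ in $\mathbb P^N_R$, and put $c=N-d$ and $D=\mathscr{E}xt^c(-,\mathcal O_{\mathbb P^N_R})$. All associated points of $\sF$ have codimension $c$, so $\sF\to DD\sF$ is injective. As $\sF/\sE_z$ has codimension at least $c+2$, we have $D\sF=D\sE_z$ (cf.\ \cite[Sect.~1.1]{HL}). So all these lattices embed compatibly in the coherent sheaf $DD\sE_z$, and ascending chains of them stop.

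Let $\sE'$ be a maximal one. Its special fibre $E'\cong t^{-1}\sE'/\sE'$ is pure, since the preimage in $t^{-1}\sE'$ of a non-zero subsheaf of dimension less than $d$ would contradict maximality. The kernel of the natural map $\varphi\colon E_z\to E'$ embeds in $\sE'/\sE_z$, so it has dimension less than $d$.

Let $\psi_j\colon V_j\to H^0(E'\otimes L_j^n)$ be the induced maps. For $F'\subset E'$ let $V(F')$ be the collection of the subspaces $\psi_j^{-1}H^0(F'\otimes L_j^n)$. It generates a subsheaf $F\subset\varphi^{-1}(F')$, so $r_F\le r_{F'}$. Since \eqref{eq:leading} is non-negative,
\begin{equation}\label{eq:few}
|V(F')|\le r_{F'}\,p(n)\qquad\text{for all }F'\subset E'.
\end{equation}

\smallskip\noindent\emph{Step 2: the sheaf $E'$ belongs to $\cA^\sigma$.}
Being $q$-regular, $E_K$ is a quotient of $(L_1^{-q})^{\oplus P^1_\tau(q)}\otimes K$. Let $\sE$ be the image of $(L_1^{-q})^{\oplus P^1_\tau(q)}\otimes R$, and let $E$ be its special fibre. Lemma \ref{lem:opposite} for $\sE,\sE'$ gives filtrations $F_a\subset E$ and $F'_a\subset E'$ with the same factors in opposite order. In particular, the special fibres of any two lattices have the same type. So $E\in\cA$, and $r_{F_a}+r_{F'_{a+1}}=r_\tau$.

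Apply the same lemma to the lattices
\[
M_j=H^0(\sE\otimes L_j^n)\qquad\text{and}\qquad M'_j=V_j\otimes R\subset H^0(\sE'\otimes L_j^n)
\]
in $V_j\otimes K$. The $a$-th step of the filtration of $M_j/tM_j\subset H^0(E\otimes L_j^n)$ lies in $H^0(F_a\otimes L_j^n)$. The $(a+1)$-st step of the filtration of $M'_j/tM'_j=V_j$ lies in $V(F'_{a+1})_j$. The dimensions of these two steps add up to $\dim V_j$. Hence, by \eqref{eq:few},
\[
h_{F_a}(n)\ \ge\ |V|-|V(F'_{a+1})|\ \ge\ (r_\tau-r_{F'_{a+1}})\,p(n)\ =\ r_{F_a}\,p(n).
\]
Proposition \ref{prop:sections}(2) for $E\in\cA$ gives $\theta(F_a)\ge0$ for all $a$. Thus $E'\in\cA^\sigma$.

\smallskip\noindent\emph{Step 3: conclusion.}
By the choice of $n$, the sheaf $E'$ is $n$-regular, so $h^0(E'\otimes L_j^n)=\dim V_j$. Taking $F'=0$ in \eqref{eq:few} shows that $\psi_j$ is injective, hence bijective, whenever $\sigma_j>0$. So \eqref{eq:few} says that $h_{F'}(n)\le r_{F'}\,p(n)$, and $E'$ is semistable by Proposition \ref{prop:sections}(3). As $E'\otimes L_j^n$ is globally generated, $\varphi$ is surjective. Both sheaves have type $\tau$, so $\varphi$ is an isomorphism. Thus $E_z$ is semistable, and in particular pure and $q$-regular.

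Finally, $V'=(\ker\psi_j)_j$ generates the zero subsheaf and has $w(V')=(0,-\sum_j\dim V'_j)$. So $V'=0$, all the $\psi_j$ are bijective, and $z\in Z^\circ$.
\end{proof}

\section{Moduli spaces and their variation}\label{sec:moduli}

\begin{theorem}[Projective moduli spaces]\label{thm:moduli}
For $\sigma\in\Sigma$, the projective scheme $\cM_\sigma=Z^{ss}(\Lambda_\sigma)\hq G$ corepresents the functor of flat families of $\sigma$-semistable sheaves of type $\tau$. Its closed points are the $S$-equivalence classes. An open subscheme corepresents the subfunctor of stable sheaves, and its closed points are their isomorphism classes.
\end{theorem}

\begin{proof}
Put $U=Z^{ss}(\Lambda_\sigma)$. As $Z$ is projective and $\Lambda_\sigma$ is ample, there is a good quotient $\pi\colon U\to\cM_\sigma$ with $\cM_\sigma$ projective. By Theorem \ref{thm:comparison}, $U$ is open in $Z^\circ$, and hence in the Quot scheme. A morphism $S\to U$ is therefore a flat family $\sF$ of semistable sheaves of type $\tau$, together with isomorphisms $V_j\otimes\mathcal O_S\cong\mathrm{pr}_{S*}(\sF\otimes L_j^n)$. By regularity, such isomorphisms exist locally on $S$ for every family, and they are unique up to $\prod_jGL(V_j)$. So natural transformations from the moduli functor to a scheme $Y$ are the same as invariant morphisms $U\to Y$, and these factor uniquely through $\pi$. The same argument applies to the stable locus, whose quotient is geometric and open in $\cM_\sigma$.

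Let $z\in U$, and let $(F_a)$ be a Jordan--H\"older filtration of $E_z$. The $F_a$ are $q$-regular. So a one-parameter subgroup that splits the filtrations $H^0(F_a\otimes L_j^n)$ of the $V_j$ takes $z$ to a limit in $U$ with sheaf $\gr E_z$. Hence $\pi$ identifies $S$-equivalent sheaves.

Conversely, the unique closed orbit in the fibre of $\pi$ through $z$ contains the limit of $z$ under some one-parameter subgroup \cite[Thm.~1.4]{Kempf}. The sheaf of this limit is $\bigoplus_aF_a/F_{a-1}$ for some filtration of $E_z$. It is semistable, so $\theta$ is non-positive on each summand, and hence zero. It is therefore $S$-equivalent to $E_z$. Thus all sheaves in a fibre of $\pi$ are $S$-equivalent.
\end{proof}

\begin{corollary}[Mumford--Thaddeus principle]\label{cor:flips}
For bounded parameters $\sigma,\sigma'$, the spaces $\cM_\sigma$ and $\cM_{\sigma'}$ are joined by finitely many Thaddeus-flips.
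\end{corollary}

\begin{proof}
This is the usual argument of \cite{DH,Thaddeus}. Take $\Sigma\supset\{\sigma,\sigma'\}$. For rational $x\in[0,1]$, let $Z^{ss}_x$ be the semistable locus of the ample $\Q$-linearisation $\Lambda_\sigma^{1-x}\otimes\Lambda_{\sigma'}^x$. By the proof of Lemma \ref{lem:HM}, it is defined by the inequalities $(1-x)w_\sigma(V')+xw_{\sigma'}(V')\ge0$. Only finitely many integral affine functions of $x$ occur here. Choose rationals $0=x_0<\dots<x_l=1$ such that each function has constant sign on each interval $(x_{i-1},x_i)$, and a rational point $y_i$ in that interval. Put $y_0=0$ and $y_{l+1}=1$. Then $Z^{ss}_{y_i}\subset Z^{ss}_{x_i}\supset Z^{ss}_{y_{i+1}}$ for $0\le i\le l$.
\end{proof}

The parameters $(1,0)$ and $(0,1)$ are bounded by (F2). So the corollary applies to the Gieseker moduli spaces of any two ample line bundles on any projective scheme, which recovers the result of \cite{GRTmaster}.

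\begin{remark}[An affine master space]
In \cite{GRT} the master space is affine and the linearisations are characters. To obtain this form, let $\prod_jGL(V_j)\times(k^*)^\Sigma$ act on the spectrum of the finitely generated ring $\bigoplus_{e\in\mathbb N^\Sigma}H^0(Z,\bigotimes_\sigma\Lambda_\sigma^{e_\sigma})$. Its quotient for the character $e\neq0$ of $(k^*)^\Sigma$ is the quotient of $Z$ for $\bigotimes_\sigma\Lambda_\sigma^{e_\sigma}$.
\end{remark}

\begin{remark}[Chambers]
We have not needed the chamber decomposition of \cite[Sect.~4]{GRT}, which follows from (F1) as it does there. Let $X$ be integral, and let $\cB$ be a bounded set of torsion-free sheaves of type $\tau$. Then $\theta_\sigma(Q)=\sum_j\sigma_j(P^j_Q-\frac{\rk Q}{\rk\tau}P^j_\tau)$. So the torsion-free quotients $Q$ of members of $\cB$ with $\theta_\sigma(Q)\le0$ for some $\sigma$ form a bounded set. The coefficients of their polynomials $\theta_\sigma(Q)$ are finitely many rational linear forms in $\sigma$, whose signs determine (semi)stability and $S$-equivalence on $\cB$.
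\end{remark}

\part{Applications}

\section{Real ample classes on threefolds}\label{sec:threefolds}

Let $X$ be a smooth projective threefold, let $\tau$ have rank $r>0$, and let $\omega$ lie in the ample cone $\Amp\subset N^1(X)_\R$. Put
\[
P^\omega_F(m)=\int_X\ch(F)e^{m\omega}\Todd(X),\qquad\theta_\omega(F)=P^\omega_F-\frac{\rk F}{r}P^\omega_\tau.
\]
Gieseker-(semi)stability and $S$-equivalence of torsion-free sheaves with respect to $\omega$ are defined by the signs of $\theta_\omega$, as in Section \ref{sec:prelim}. We use two more classical results.
\begin{enumerate}
\item[(F4)] (Hodge Index Theorem.) The form $\xi^2\omega$ on $N^1(X)_\R$ is negative definite on the hyperplane $\xi\omega^2=0$. Over $\mathbb C$ this holds for every K\"ahler class \cite[Thm.~6.32]{Voisin}, and the general case follows by the Lefschetz principle.
\item[(F5)] (Bogomolov's inequality, \cite[Thm.~7.3.1]{HL}.) If a torsion-free sheaf $F$ is slope-semistable for a rational ample class $A$, then $2\rk(F)\ch_2(F)A\le c_1(F)^2A$.
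\end{enumerate}

\begin{lemma}[Real classes as stability parameters]\label{lem:convex}
There are very ample line bundles $L_j$ and a parameter $\sigma$ such that $\theta_\sigma(F)$ and $\theta_\omega(F)$ have the same sign for every sheaf $F$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset N^1(X)_\R\times N_1(X)_\R$ be the convex cone generated by the pairs $(A,A^2)$ with $A$ rational and ample. Rescaling $A$ towards $0$ and towards $\infty$ shows that its closure contains $(A,0)$ and $(0,A^2)$. The closure therefore contains $\Amp\times\Pos$, where $\Pos=\{\beta^2:\beta\in\Amp\}$. This product is open, because $\beta\mapsto\beta^2$ has invertible differential by (F4). A convex set contains the interior of its closure, so
\[
(\omega,\omega^2)=\sum\nolimits_j\sigma_j(A_j,A_j^2)
\]
with $\sigma_j>0$ and $A_j$ rational and ample. Choose $N$ such that each $NA_j$ is the class of a very ample line bundle $L_j$. Let $\delta_i$ be the component of codimension $i$ of $(\ch(F)-\frac{\rk F}{r}\ch(\tau))\Todd(X)$. Then $\delta_0=0$, and Riemann--Roch gives
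\begin{align*}
\theta_\omega(F)&=\tfrac12(\delta_1\omega^2)\,m^2+(\delta_2\omega)\,m+\delta_3,\\
\theta_\sigma(F)&=\tfrac12N^2(\delta_1\omega^2)\,m^2+N(\delta_2\omega)\,m+\bigl(\textstyle\sum_j\sigma_j\bigr)\delta_3.\qedhere
\end{align*}
\end{proof}

\begin{proposition}[Boundedness]\label{prop:realbounded}
The $\omega$-semistable sheaves of type $\tau$ form a bounded set.
\end{proposition}

\begin{proof}
Put $c=2/\omega^3$. By (F4), the form $c(\xi\omega^2)^2-\xi^2\omega$ is positive definite; write it as $2\|\xi\|^2$. Fix $\varepsilon>0$ with $cr^2\varepsilon^2\le\frac12$. Choose a rational ample class $A$ so close to $\omega$ that, for all $\xi$,
\begin{equation}\label{eq:close}
\|\xi\|^2\le c(\xi A^2)^2-\xi^2A\qquad\text{and}\qquad|\xi(A^2-\omega^2)|\le\varepsilon\|\xi\|.
\end{equation}
Let $E$ be $\omega$-semistable of type $\tau$. Let $0=E_0\subset\dots\subset E_l=E$ be its Harder--Narasimhan filtration for the slope with respect to $A$, with factors of ranks $r_i$. Put
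\[
\eta_i=c_1(E_i)-\frac{\rk E_i}{r}c_1(E),\qquad\xi_i=\eta_i-\eta_{i-1},\qquad\rho=\max_i\|\eta_i\|.
\]
We have $\eta_i\omega^2\le0\le\eta_iA^2$. So $0\le\eta_iA^2\le\varepsilon\rho$, and hence $|\xi_iA^2|\le\varepsilon\rho$. Dividing (F5) for $E_i/E_{i-1}$ by $r_i$, summing, and using $\sum_i\xi_i=0$, we get
\[
-\sum\nolimits_i\frac{\xi_i^2A}{r_i}\ \le\ \Delta:=\Bigl(\frac{c_1(E)^2}{r}-2\ch_2(E)\Bigr)A.
\]
The constant $\Delta$ depends only on $\tau$ and $A$. By the Cauchy--Schwarz inequality and \eqref{eq:close},
\[
\rho^2\le\Bigl(\sum\nolimits_i\|\xi_i\|\Bigr)^2\le r\sum\nolimits_i\frac{\|\xi_i\|^2}{r_i}\le cr^2\varepsilon^2\rho^2+r\Delta\le\tfrac12\rho^2+r\Delta.
\]
So $\rho^2\le2r\Delta$. The maximal $A$-slope of $E$ exceeds the $A$-slope of $E$ by $\eta_1A^2/r_1\le\varepsilon\rho$, and is therefore bounded independently of $E$. Now apply (F2) to a very ample multiple of $A$.
\end{proof}

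\begin{theorem}[Moduli spaces and variation on threefolds]\label{thm:threefolds}
For every real ample class $\omega$, the $\omega$-semistable torsion-free sheaves of type $\tau$ have a projective moduli space $\cM_\omega$ with the properties listed in Theorem \ref{thm:moduli}. Finitely many such spaces are GIT quotients of a common master space, and any two are joined by finitely many Thaddeus-flips.
\end{theorem}

\begin{proof}
Given finitely many classes, collect the line bundles provided by Lemma \ref{lem:convex} into one list, and extend the parameters by zeros. Each parameter defines the same (semi)stable sheaves and the same $S$-equivalence as its class, and is bounded by Proposition \ref{prop:realbounded}. Apply Theorem \ref{thm:moduli} and Corollary \ref{cor:flips}.
\end{proof}

\end{document}
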